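\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}

\title{Stability Analysis of an Inverse Problem for the Wave Equation with One Incident Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a velocity field in the plane, or in any even dimension, from the response to a single plane wave. The response is recorded for a finite time $T$, with error $\delta$, on an arbitrarily small open piece of the boundary. The fields are only bounded and measurable, and nothing is assumed about caustics or trapping. There are three results. (1) If one of two fields stays on one side of the background velocity, then their squared slownesses differ in $H^{-1}$ by at most $C(T^{-\alpha}+|\log\delta|^{-\alpha})$. The contrast may be large and the second field is arbitrary. (2) The estimate persists for contrasts that change sign, under a condition on Gram matrices of harmonic polynomials. On every line of contrasts with a nonnegative direction, this condition fails only on a set of Hausdorff dimension zero. (3) For Gevrey pulses the estimate is optimal up to the value of $\alpha$, and it remains so when all incident directions are measured.
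\end{abstract}

\section{Introduction}

The subject of this paper is the stable determination of a velocity field by one scattering experiment. Let $d\ge 2$ be even. Let $B$ be the unit ball of $\R^d$, let $\Omega$ be the concentric ball of radius $2$, and let $\Gamma_0$ be a nonempty open subset of $\Gamma=\partial\Omega$. The velocity field $c$ equals one outside $B$. Given a pulse $\chi\in C_0^\infty((0,1))$, $\chi\not\equiv0$, consider
\begin{eqnarray}
c^{-2}(x)\,u_{tt}-\Delta u&=&0,\qquad (t,x)\in\R\times\R^d,\label{wave1}\\
u(t,x)&=&\chi(t-2-x_1),\qquad t\le 0.\label{wave2}
\end{eqnarray}
We wish to find $c$ from the restriction of $u$ to $(0,T)\times\Gamma_0$. The unknown and the data both depend on $d$ variables, so the problem is formally determined.

Much more is known when the whole dynamic Dirichlet-to-Neumann map, whose kernel depends on $2d-1$ variables, is available. Uniqueness then follows from Belishev's boundary control method \cite{B87}. H\"older stability was proved for generic simple metrics in \cite{SU05}, and under a convex foliation condition in \cite{SUV16}. Bao and Zhang \cite{BZ14} admitted fold caustics in dimension at least three, for nearby fields and up to a finite dimensional obstruction. They also pointed out that their treatment of caustics breaks down in the plane. There, conjugate points make the ray transform unstable \cite{MSU15}, although lens rigidity of non-trapping surfaces with strictly convex boundary has recently been proved \cite{Surf26}. For smooth media with no condition on the rays, a double logarithmic estimate from spectral data is given in \cite{BKL22}.

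For a single experiment, the method of Bukhgeim and Klibanov \cite{BK81} needs convexity and a wave that is already present throughout the medium at time zero. One may instead design a source that encodes infinitely many experiments \cite{HLO12}. Neither approach applies to (\ref{wave1})--(\ref{wave2}). For a potential in place of a velocity, Stefanov \cite{S92} proved generic uniqueness from one plane wave, and Rakesh and Salo \cite{RS20} proved uniqueness and stability from two opposite waves. Velocities have been recovered from finitely many waves when they are close to a constant \cite{MPS23} or satisfy geometric conditions \cite{ORS24}. We know of no published global stability estimate for a large, rough velocity field probed by one plane wave.

We prove such an estimate here. Let us describe the argument. In even dimensions the far field at frequency $k$ is the restriction of a holomorphic function $a(k,s)$ of two variables to a curve of the form $s=k^d(\mathrm{const}+\mathrm{const}\cdot\log k)$. This curve has infinitely many sheets, and we show that smallness on a short arc of it propagates, at an explicit rate, to a full bidisc. The Taylor coefficients in $s$ are the vectors $K^jb$, where $K$ is a self-adjoint form of the scattering operator and $b$ is the response to the incident wave. Thus the one experiment also tells us what would happen if the echo were sent back into the medium repeatedly. At low frequency the eigenvalues of $K$ separate into groups of size about $k^{2l}$. A polynomial in $K$ that annihilates the first $l$ groups converts the plane wave into a harmonic polynomial of degree exactly $l$. Finally, one such polynomial in each degree, multiplied by arbitrary harmonic polynomials, generates all moments of the difference of two fields.

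Several ingredients are borrowed. The logarithmic branch point of the even dimensional resolvent is classical, see \cite{V89,CH16}. Low frequency limits and products of harmonic functions are familiar from \cite{C80,R92}. Iterates and eigenfunctions of the scattering operator are used in time reversal imaging \cite{PF94}. Section \ref{sec-plane} is a quantitative form of Luecking's proof of the finite rank theorem \cite{L08}, and Section \ref{sec-opt} follows the entropy argument of Mandache \cite{M01}. We claim no priority for the idea of exploiting the logarithm, or for the qualitative uniqueness statements that the estimates contain. Our contribution is the stability theory: finite time, inexact data, uniform constants and optimality. The method gives nothing in odd dimensions, and we leave the case $d=3$ open.

Section 2 collects preliminaries and Section 3 states the results. Section 4 treats the function $a(k,s)$, and Section 5 constructs the harmonic polynomials. The stability theorems are proved in Section 6 and their optimality in Section 7. An algebraic lemma is proved in the Appendix.

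\medskip
The following conventions are in force.
\begin{enumerate}
\item Unless stated otherwise, the positive constants $C$ (large) and $\vartheta$ (small) depend only on $d$, $\chi$, $\Gamma_0$ and the bound $M_0$ below. They may change from line to line. The same holds for the constants in $\lesssim$ and $O(\cdot)$.
\item $S$ is the unit sphere, with surface measure of total mass one. $\cH_l$ is the space of homogeneous harmonic polynomials of degree $l$, also regarded as a subspace of $L^2(S)$, and $\Pi_l$ is the orthogonal projection onto it.
\item For a polynomial $p$, $\|p\|_1$ is the sum of the moduli of its coefficients. On polynomials of degree at most $N$, $N\geq1$, this norm is equivalent to the norms of $L^\infty(B)$ and $L^2(B)$ up to factors $C^N$. On harmonic ones the same is true of the norm of $L^2(S)$.
\end{enumerate}

\section{Preliminaries}

\begin{definition}
For $M_0\geq1$, the admissible class $\fA(M_0)$ consists of the measurable functions $c$ on $\R^d$ such that $1/M_0\le c\le M_0$ and $c=1$ outside $B$. The contrast of $c$ is $m=c^{-2}-1$.
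\end{definition}

A tilde marks the objects attached to a second field $\tilde c$, and we always write
$$f=m-\tilde m=c^{-2}-\tilde c^{-2}.$$
The scattered wave $v=u-\chi(t-2-x_1)$ is the finite energy solution of
\begin{equation}\label{scat}
c^{-2}v_{tt}-\Delta v=-m\,\chi''(t-2-x_1),\qquad v=0\ \text{ for } t\le0 .
\end{equation}
The source is supported in $[1,4]\times\bar B$. The energy inequality therefore gives
\begin{equation}\label{energy}
\|v(t)\|_{H^1(\R^d)}\lesssim 1+t,\qquad t\geq 0.
\end{equation}

Let $Z_l\in\cH_l$ be the zonal harmonic that reproduces evaluation at $e_1=(1,0,\dots,0)$. Then $\|Z_l\|^2_{L^2(S)}=\dim\cH_l\lesssim(1+l)^{d-2}$, and the Poisson kernel has the expansion \cite[Chapter 5]{ABR01}
\begin{equation}\label{poisson}
\sum_{l\ge0}Z_l(x)=(1-|x|^2)(1-2x_1+|x|^2)^{-d/2}.
\end{equation}
Since $d/2$ is an integer, $Z_l$ has integer coefficients. Moreover $\|Z_l\|_1\le C^l$.

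For $l\ge1$ choose a basis $(h_i)$ of the real harmonic polynomials of degree less than $l$, orthonormal in $L^2(B)$. The Gram matrix of the contrast is
$$\cG_l(m)=\Bigl(\int_B m\,h_ih_j\,dx\Bigr)_{i,j}.$$

\begin{lem}\label{lem-remez}
Suppose that $m\ge0$ or $m\le0$, and that $\mu=\|m\|_{L^1(B)}>0$. Then $\cG_l(m)$ is definite and $\|\cG_l(m)^{-1}\|\le (C/\mu)^{2l}$, where $C$ depends only on $d$ and on a bound for $\|m\|_{L^\infty}$.
\end{lem}

\begin{proof}
The Remez inequality of \cite{BG73} states that $\sup_B|p|\le(4d|B|/|E'|)^{\deg p}\sup_{E'}|p|$ for every real polynomial $p$ and every measurable $E'\subset B$ of positive measure. The set $E=\{|m|\ge\mu/(2|B|)\}$ has measure at least $\mu/C$. Let $E'$ be the part of $E$ on which $p^2$ is at most twice its mean over $E$. Then $|E'|\ge|E|/2$ and $\sup_{E'}p^2\le C\mu^{-2}\int|m|p^2$. For $\deg p<l$ this gives $\|p\|^2_{L^2(B)}\le(C/\mu)^{2l}\int|m|p^2$.
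\end{proof}

We also use propagation of smallness for real analytic functions \cite{Ve99}, in the following form. If $|\partial^\beta W|\le C_1^{|\beta|+1}|\beta|!$ for all $\beta$ in a fixed neighborhood of $\Gamma$, then
\begin{equation}\label{small}
\|W\|_{L^\infty(\Gamma)}\le C\|W\|^{\vartheta}_{L^2(\Gamma_0)},
\end{equation}
where $C$ and $\vartheta$ depend only on $C_1$, the neighborhood and $\Gamma_0$.

\section{Statement of the main results}

In the first two theorems $d$ is even, $T\ge1$, $0<\delta\le1/2$, and the two records satisfy
\begin{equation}\label{data}
\|u-\tilde u\|_{L^2((0,T)\times\Gamma_0)}\le\delta .
\end{equation}

\subsection{Stability for a contrast of one sign}

\begin{thm}\label{thm1}
Let $c,\tilde c\in\fA(M_0)$, and suppose that $c\le1$ almost everywhere or $c\ge1$ almost everywhere. Then (\ref{data}) implies
\begin{equation}\label{main}
\|c^{-2}-\tilde c^{-2}\|_{H^{-1}(\R^d)}\le C\bigl(T^{-\alpha}+|\log\delta|^{-\alpha}\bigr).
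\end{equation}
Here $C$ depends only on $d$, $M_0$, $\chi$ and $\Gamma_0$, and $\alpha>0$ depends only on $d$.
\end{thm}

\begin{rmk}
No sign condition is imposed on $\tilde c-1$. The proof gives $\alpha=1/(320d+800)$, which we have not tried to improve. If both contrasts are bounded in $H^s(\R^d)$ for some $s>0$, interpolation turns (\ref{main}) into an estimate for $\|c-\tilde c\|_{L^2}$ with exponent $\alpha s/(1+s)$. For $s<1/2$ this allows jumps across unknown interfaces.
\end{rmk}

\subsection{Gram-regular fields and contrasts that change sign}

\begin{definition}
A contrast $m$ is Gram-regular from degree $l_0$ if there is a number $A$ such that, for all $l\ge l_0$, $\cG_l(m)$ is invertible and $\|\cG_l(m)^{-1}\|\le e^{Al}$. It is Gram-regular if this holds with $l_0=1$.
\end{definition}

\begin{thm}\label{thm2}
Let $c,\tilde c\in\fA(M_0)$. Then (\ref{data}) implies (\ref{main}) in each of the following cases.
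\begin{enumerate}
\item $m$ is Gram-regular. Here $C$ depends also on $A$, and $\alpha$ depends only on $d$.
\item $d=2$ and $m$ is Gram-regular from some degree $l_0$. Here $C$ depends also on $A$ and $l_0$, and $\alpha$ depends only on $l_0$.
\end{enumerate}
\end{thm}

The next result shows that these hypotheses rarely fail. All functions in it are real, bounded and supported in $\bar B$.

\begin{prop}\label{prop-gen}
\begin{enumerate}
\item Let $m$ be arbitrary, and let $\psi\ge0$ be nonzero. Then $m+t\psi$ is Gram-regular for all real $t$ outside a set of Hausdorff dimension zero.
\item Let $U$ be a nonempty bounded open set and let $m_\pm\ge0$. Suppose that $m_+$ has a positive lower bound near $\partial U$ and that $m_-$ has compact support in $U$. Then $\pm(m_+-tm_-)$ is Gram-regular from some degree, for all $t>0$ outside a set with no finite accumulation point.
\end{enumerate}
\end{prop}

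\subsection{Optimality of the estimate}

For $\omega\in S$, let $u_\omega$ be the solution of (\ref{wave1})--(\ref{wave2}) with $x_1$ replaced by $x\cdot\omega$.

\begin{thm}\label{thm3}
Suppose that $|\chi^{(j)}|\le C^{j+1}j!^2$ for all $j$. There is $\alpha'=\alpha'(d)>0$ with the following property. For every large $L$ there are $c,\tilde c\in\fA(2)$, with $1\le m,\tilde m\le2$ in $B$, such that
$$\sup_{\omega\in S}\|u_\omega-\tilde u_\omega\|_{L^2((0,L)\times\Gamma)}\le e^{-L},\qquad \|c^{-2}-\tilde c^{-2}\|_{H^{-1}(\R^d)}\ge L^{-\alpha'}.$$
\end{thm}

In this class, therefore, passing from one direction and a small patch to all directions and the whole boundary can improve only the exponent and the constant in (\ref{main}).

\section{The far field as a function of two complex variables}

In Sections 4--6 we assume (\ref{data}) and put $L=\min(T,|\log\delta|)$. We must show that $\|f\|_{H^{-1}}\lesssim L^{-\alpha}$. Since $f$ is bounded, we may assume that $L$ is large.

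\subsection{Splitting of the fundamental solution}

Put $\nu=d/2-1$. The outgoing fundamental solution of $-\Delta-k^2$ is
$$\Phi_k(x)=\frac i4\Bigl(\frac{k}{2\pi|x|}\Bigr)^{\nu}H^{(1)}_\nu(k|x|).$$
The series for the Bessel functions of integer order give
\begin{equation}\label{split}
\Phi_k(x)=\Psi_k(x)+\frac{k^{d-2}(i\pi/2-\log k)}{2\pi(4\pi)^\nu\nu!}\int_Se^{ikx\cdot\theta}\,d\theta,
\end{equation}
where $\Psi_k(x)=|x|^{2-d}A_1(k^2|x|^2)+k^{d-2}A_2(k^2|x|^2)\log|x|$, and $A_1,A_2$ are entire with real Taylor coefficients. Convolution with $\Psi_k$ is a bounded operator on $L^2(B)$, again denoted by $\Psi_k$. It is entire in $k^2$ and self-adjoint for real $k$. The kernel $\Psi_0$ is the Newtonian kernel, up to an additive constant when $d=2$.

Define $H_k:L^2(S)\to L^2(B)$ and $H_k^\sharp:L^2(B)\to L^2(S)$ by
$$H_kg(x)=\int_Se^{ikx\cdot\theta}g(\theta)\,d\theta,\qquad H_k^\sharp\rho(\theta)=\int_Be^{-ikx\cdot\theta}\rho(x)\,dx .$$
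They are entire in $k$, and adjoint to each other for real $k$. Set
$$\cT_k=(1-k^2m\Psi_k)^{-1}m,\qquad K=H_k^\sharp\cT_kH_k,\qquad b=H_k^\sharp\cT_ke^{ikx_1},$$
$$a(k,s)=(1-sK)^{-1}b .$$
By Neumann series there is $r_0\in(0,1)$, depending only on $d$ and $M_0$, such that these objects are holomorphic and bounded by $C$ near the closed bidisc $|k|,|s|\le r_0$. We have $\cT_k=m+O(|k|^2)$. For real $k$ the operator $\cT_k$ is self-adjoint, and $K$ is compact and self-adjoint. Let
\begin{equation}\label{F}
F(k,s)=a(k,s)-\tilde a(k,s)=\sum_{j\ge0}s^jF_j(k),\qquad F_j=K^jb-\tilde K^j\tilde b .
\end{equation}

For $k=ie^z$ with $z$ real, (\ref{split}) reads
\begin{equation}\label{split2}
k^2\Phi_k=k^2\Psi_k+sH_kH_k^\sharp,\qquad s=\sigma ze^{dz},
\end{equation}
where $\sigma\ne0$ depends only on $d$. Fix $X_0\ge1$ so large that $(ie^z,\sigma ze^{dz})$ lies in the bidisc for every $z$ in
$$\Sigma=\{z\in\C:\ \Re z\le-X_0,\ |\Im z|\le3|\Re z|\}.$$
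The Laplace transform $\hat\chi(\kappa)=\int e^{-\kappa t}\chi(t)\,dt$ is entire and not identically zero. We can therefore fix a nondegenerate compact interval $I\subset(-\infty,-2X_0)$ on which $\hat\chi(e^z)\ne0$.

\begin{lem}\label{lem-curve}
For $z\in I$ we have $\|F(ie^z,\sigma ze^{dz})\|_{L^2(S)}\lesssim e^{-\vartheta L}$.
\end{lem}

\begin{proof}
Let $\kappa=e^z$, $k=i\kappa$ and
$$V=\frac{e^{2\kappa}}{\hat\chi(\kappa)}\int_0^\infty e^{-\kappa t}v(t)\,dt,\qquad \rho=m\,(e^{ikx_1}+V).$$
By (\ref{scat}) and (\ref{energy}), $\|V\|_{H^1}\lesssim1$ and $(-\Delta-k^2)V=k^2\rho$. Hence $V=k^2\Phi_k*\rho$, and (\ref{split2}) gives $\rho=\cT_k(e^{ikx_1}+sH_kH_k^\sharp\rho)$. It follows that $H_k^\sharp\rho=a(k,s)$.

Put $W=V-\tilde V$. Splitting the time integral at $T$ and using (\ref{data}), (\ref{energy}) and the trace theorem, we get $\|W\|_{L^2(\Gamma_0)}\lesssim\delta+e^{-\kappa T/2}$. Since $(\Delta-\kappa^2)W=0$ outside $\bar B$, (\ref{small}) applies and gives $\|W\|_{L^\infty(\Gamma)}\lesssim e^{-\vartheta L}$.

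Fix $\theta\in S$ and let $h=e^{\kappa x\cdot\theta}$. Let $h^e$ be the decaying solution of $(\Delta-\kappa^2)h^e=0$ outside $\Omega$ that equals $h$ on $\Gamma$. Green's formula, inside and outside $\Omega$, yields
$$k^2F(k,s)(\theta)=\int_\Gamma(W\partial_rh-h\,\partial_rW)=\int_\Gamma W\,\partial_r(h-h^e),$$
where $\partial_r$ is the radial derivative. The factor $\partial_r(h-h^e)$ is bounded uniformly in $\theta\in S$ and $z\in I$. This proves the lemma.
\end{proof}

\subsection{From the curve to the bidisc}

\begin{lem}\label{lem-bidisc}
Let $X=L^{1/40}$. Then $\|F(k,s)\|_{L^2(S)}\lesssim e^{-X/20}$ for $|k|,|s|\le r_0/2$.
\end{lem}

\begin{proof}
After pairing with a unit vector and dividing by a constant, we may assume that $F$ is scalar and $|F|\le1$. Put $g(z)=F(ie^z,\sigma ze^{dz})$ for $z\in\Sigma$.

\medskip
Step 1. We estimate $g$ far from $I$. For $\Re w\le-2X_0$ and $|\Im w|\le|\Re w|$, let $\mathcal M(w)$ be the maximum of $|g|$ on the disc of center $w$ and radius $|w|/100$. The concentric disc of radius $|w|/4$ lies in $\Sigma$. By the three circles theorem, $|g|\le\mathcal M(w)^{1/2}$ on the concentric disc of radius $|w|/20$. Hence
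$$\mathcal M(w')\le\mathcal M(w)^{1/2}\qquad\text{if }|w'-w|\le|w|/50.$$
At the midpoint $z_0$ of $I$, Lemma \ref{lem-curve} and the two constants theorem give $\mathcal M(z_0)\le e^{-\vartheta L}$. Move from $z_0$ along the real axis to $-X$, and then vertically. Every point $-X+iy$ with $0\le y\le X$ is reached in at most $51\log X+51$ steps. Since $2^{-51\log X}\ge X^{-36}$ and $L=X^{40}$, we obtain for large $L$
\begin{equation}\label{far}
|g(-X+iy)|\le e^{-X^3},\qquad0\le y\le X .
\end{equation}

Step 2. We interpolate between the sheets. Let $k=ie^{-X+i\varphi}$ with $0\le\varphi\le2\pi$, and let $n=\lfloor X/(2\pi)\rfloor$. The points $\zeta_j=-X+i\varphi+2\pi ij$, $0\le j<n$, all give this value of $k$. The corresponding values $s_j=\sigma\zeta_je^{d\zeta_j}$ lie in the disc $|s|\le e^{-X}$, and their mutual distances are at least $2\pi|\sigma|e^{-dX}$. Let $P$ be the polynomial of degree less than $n$ that agrees with $F(k,\cdot)$ at these points. For $|s|\le e^{-X}$, Lagrange's formula and (\ref{far}) give $|P(s)|\le e^{-X^3+CX^2}$. Hermite's formula gives
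$$|F(k,s)-P(s)|=\Bigl|\frac1{2\pi i}\oint_{|\tau|=r_0}\frac{F(k,\tau)}{\tau-s}\prod_j\frac{s-s_j}{\tau-s_j}\,d\tau\Bigr|\le2\Bigl(\frac{4e^{-X}}{r_0}\Bigr)^n .$$
By the maximum principle in $k$, we conclude that $|F|\le e^{-X^2/10}$ for $|k|,|s|\le e^{-X}$.

\medskip
Step 3. Apply the three circles theorem on each complex line through the origin, using the bidiscs of radii $e^{-X}$, $r_0/2$ and $r_0$. The exponent is $\log2/\log(r_0e^X)\ge1/(2X)$, and the lemma follows.
\end{proof}

By (\ref{F}) we have $(K-\tilde K)K^{j-1}b=F_j-\tilde KF_{j-1}$. Cauchy's inequalities in $s$ now give, for $|k|\le r_0/2$ and $j\ge1$,
\begin{equation}\label{krylov}
\|b-\tilde b\|\le\eta,\qquad\|(K-\tilde K)K^{j-1}b\|\le C^j\eta,\qquad\text{where }\eta=Ce^{-X/20}.
\end{equation}

\section{Construction of harmonic polynomials}

From now on we use the parameters
\begin{equation}\label{param}
N=\lfloor X^{1/(2d+5)}\rfloor,\qquad\Lambda=e^{N^2},\qquad\epsilon=\Lambda^5e^{-N^{d+3}}.
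\end{equation}
For large $L$ we have $\eta\le\exp(-3N^{2d+4})$.

\begin{prop}\label{prop-poly}
Let $L$ be large and $0\le l\le N$. If $l\ge1$, assume that $\cG_l(m)$ is invertible and
\begin{equation}\label{gram}
\|\cG_l(m)^{-1}\|\le\exp(N^{3/2}).
\end{equation}
Then there is a real harmonic polynomial $p_l$, equal to $Z_l$ plus terms of lower degree, such that $\|p_l\|_1\le\Lambda^2$ and
\begin{equation}\label{orth}
\Bigl|\int_Bf\,p_l\,h\,dx\Bigr|\le\epsilon\,\|h\|_1
\end{equation}
for every harmonic polynomial $h$ of degree at most $N$.
\end{prop}

\begin{proof}
We work at the single real frequency $k=\exp(-N^{d+3})$. Note that $k\le\Lambda^{-10}$.

\medskip
Step 1. We factor the powers of $k$ out of $K$. For $Y\in\cH_j$, the Funk--Hecke formula gives
$$H_kY(x)=(ik)^j\gamma_j\,\beta_j(k|x|)\,Y(x),$$
where
$$\gamma_j=\frac{\nu!}{2^j(j+\nu)!},\qquad\beta_j(t)=\sum_{p\ge0}\frac{(-t^2/4)^p\,(j+\nu)!}{p!\,(j+\nu+p)!}.$$
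Thus $H_k=\cJ_kE$, with $E=\sum_j(ik)^j\Pi_j$ and $\cJ_kY=\gamma_j\beta_j(k|x|)Y(x)$. The spaces $\cJ_k\cH_j$ are mutually orthogonal in $L^2(B)$, and $|\beta_j(t)-1|\le t^2$ for $|t|\le1$. So $\cJ_k$ is bounded and $\cJ_k=\cJ_0+O(k^2)$. Expanding $e^{ikx\cdot\theta}$ in spherical harmonics and setting $\theta=e_1$, we find $e^{ikx_1}=\cJ_kw$, where $w=\sum_j(ik)^jZ_j$. Therefore
\begin{equation}\label{factor}
K=E^*GE,\qquad b=E^*Gw,\qquad G=\cJ_k^*\cT_k\cJ_k=G^0+O(k^2),
\end{equation}
with $G^0=\cJ_0^*m\cJ_0$. The same formulas hold for $\tilde c$, with the same $E$ and $w$.

In Steps 2--4 we take $l\ge1$. Let $\Pi=\sum_{j<l}\Pi_j$, and let $n$ be its rank. Then $n+1\le N^d$.

\medskip
Step 2. We find a gap in the spectrum of $K$. Let $G_\Pi$ and $G^0_\Pi$ be the compressions of $G$ and $G^0$ to the range of $\Pi$. By (\ref{gram}),
$$\|(G^0_\Pi)^{-1}\|\le C^N\gamma_N^{-2}\exp(N^{3/2})\le\Lambda/2,$$
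and hence $\|G_\Pi^{-1}\|\le\Lambda$. Put $R=1-G_\Pi^{-1}\Pi G$, and define $R^0$ in the same way from $G^0$. Then
$$R\Pi=0,\qquad\Pi GR=0,\qquad\|R\|+\|R^0\|\lesssim\Lambda,\qquad R=R^0+O(\Lambda^2k^2).$$
In particular, every $y\in L^2(S)$ satisfies
\begin{equation}\label{schur}
y=R(1-\Pi)y+G_\Pi^{-1}\Pi Gy .
\end{equation}

List the eigenvalues $\mu_1,\mu_2,\dots$ of $K$ by decreasing modulus. In the sum $K=E^*G(1-R)E+E^*GRE$, the first term has rank at most $n$. The second has norm $O(\Lambda k^{2l})$, because $GR=(1-\Pi)GR(1-\Pi)$. On the other hand, the compression of $K$ to the range of $\Pi$ has least singular value at least $k^{2l-2}/\Lambda$. The min-max principle for singular values gives
\begin{equation}\label{gap}
|\mu_n|\ge k^{2l-2}/\Lambda,\qquad|\mu_{n+1}|\lesssim\Lambda k^{2l}.
\end{equation}

Let $Q$ be the spectral projection for $\mu_1,\dots,\mu_n$. Let $\phi$ be a unit eigenvector for one of these eigenvalues, say $\mu$. Then $E^*GE\phi=\mu\phi$, so $\|\Pi GE\phi\|\le k^{1-l}|\mu|$. Also $\|(1-\Pi)E\phi\|\le k^l$. By (\ref{schur}), $\|E\phi\|\lesssim\Lambda(k^l+k^{1-l}|\mu|)$. Using the eigenvalue equation again, and then (\ref{gap}), we get
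$$\|\Pi_l\phi\|=|\mu|^{-1}k^l\|\Pi_lGE\phi\|\lesssim\Lambda\bigl(k^{2l}/|\mu|+k\bigr)\lesssim\Lambda k .$$
Consequently
\begin{equation}\label{PQ}
\|\Pi_lQ\|\lesssim n\Lambda k .
\end{equation}

Step 3. We remove the first $n$ eigenvalues. Define polynomials $q$ and $q_1$ by
$$q(t)=\prod_{i=1}^n(1-t/\mu_i)=1+tq_1(t).$$
By (\ref{gap}), $|q(t)-1|\le2n|t|/|\mu_n|\le k$ for $|t|\le|\mu_{n+1}|$. The spectral theorem yields
\begin{equation}\label{filter}
q(K)=1-Q+O(k),\qquad\|Kq(K)\|\lesssim\Lambda k^{2l},\qquad\|q_1(K)\|\lesssim\Lambda^2k^{2-2l}.
\end{equation}
Let $g=\sum_{j\le3N}Z_j$, so that $\|g\|\lesssim N^d$, and let $y=Eq(K)g$. From (\ref{PQ}) and (\ref{filter}) we obtain
$$(1-\Pi)y=(ik)^l\bigl(Z_l+O(\Lambda^2k)\bigr).$$
Since $E^*Gy=Kq(K)g$, we also have $\|\Pi Gy\|\lesssim\Lambda^2k^{l+1}$. Now (\ref{schur}) gives
\begin{equation}\label{y}
y=(ik)^l\bigl(R^0Z_l+O(\Lambda^3k)\bigr).
\end{equation}

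Step 4. We replace $y$ by a vector that the data control. Put
$$y'=w+Eq_1(K)b .$$
By (\ref{factor}), $y'-y=(1+Eq_1(K)E^*G)(w-Eg)$. As $\|w-Eg\|\lesssim\Lambda k^{3N+1}$, (\ref{filter}) shows that
$$\|y'-y\|\lesssim\Lambda^3k^{3N+3-2l}\le\Lambda^3k^{l+1}.$$
So (\ref{y}) holds for $y'$ too. Next,
$$E^*(G-\tilde G)y'=(b-\tilde b)+(K-\tilde K)q_1(K)b .$$
We expand $q_1$ in powers of $t$ and use (\ref{krylov}) and (\ref{gap}). This gives
\begin{equation}\label{ydata}
\|E^*(G-\tilde G)y'\|\le\eta\,(1+C/|\mu_n|)^n\le\eta\,k^{-2Nn}.
\end{equation}
When $l=0$ we take $n=0$, $R^0=1$ and $y'=w$. Then (\ref{y}) for $y'$ and (\ref{ydata}) are immediate.

\medskip
Step 5. Let $Y\in\cH_j$ with $j\le N$. Pair (\ref{ydata}) with $Y$, divide by $k^{j+l}$, and insert (\ref{y}) and (\ref{factor}). The result is
$$|\langle(G^0-\tilde G^0)R^0Z_l,Y\rangle|\lesssim\bigl(\Lambda^3k+\eta\,k^{-2N^{d+1}}\bigr)\|Y\|\lesssim\Lambda^3k\,\|Y\|,$$
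where we used $\eta\le\exp(-3N^{2d+4})$. Define $p_l=\gamma_l^{-1}\cJ_0R^0Z_l$. This is a real harmonic polynomial with leading part $Z_l$, and $\|p_l\|_1\le C^N\gamma_N^{-1}\Lambda\le\Lambda^2$. The inner product above equals $\gamma_l\gamma_j\int fp_l\bar Y\,dx$, and $\gamma_N^{-2}\le\Lambda$. Summing over the homogeneous parts of $h$, we arrive at (\ref{orth}).
\end{proof}

\section{Stability of recovering the velocity field}

\subsection{Proof of Theorem \ref{thm1} and of the first part of Theorem \ref{thm2}}

\begin{lem}\label{lem-moment}
If $L$ is large and (\ref{gram}) holds for $1\le l\le N$, then $\|f\|_{H^{-1}}\lesssim1/N$.
\end{lem}

\begin{proof}
Let $\mathfrak m_n=\max_{|\beta|\le n}|\int fx^\beta dx|$ and $\mathfrak m_{-1}=0$. Let $|\beta|=n\le N$. By Lemma \ref{lem-span} in the Appendix,
$$x^\beta=\sum_{l\le n/2}p_lh_l-\sum_{l\le n/2}(p_l-Z_l)h_l,$$
where $h_l\in\cH_{n-l}$ and $\|h_l\|_1\le\exp(CN^{d+1})$. The first sum is controlled by (\ref{orth}), and the second has degree less than $n$. Thus $\mathfrak m_n\le\exp(CN^{d+1})(\epsilon+\mathfrak m_{n-1})$. By induction and (\ref{param}),
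$$\mathfrak m_N\le\exp(CN^{d+2})\,\epsilon\le e^{-N^2}.$$
For $|\xi|\le N/10$, Taylor's formula bounds the Fourier transform of $f$ by
$$|\hat f(\xi)|\le\mathfrak m_Ne^{\sqrt d\,|\xi|}+C\frac{|\xi|^{N+1}}{(N+1)!}\lesssim e^{-N}.$$
The remaining frequencies contribute at most $C\|f\|_{L^2}/N$ to the $H^{-1}$ norm.
\end{proof}

If $m$ is Gram-regular, then (\ref{gram}) holds for $1\le l\le N$ as soon as $N\ge A^2$. Since $N$ is comparable to $L^{1/(80d+200)}$, the first part of Theorem \ref{thm2} follows.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\|m\|_{L^1}\ge1/N$. Lemma \ref{lem-remez} gives $\|\cG_l(m)^{-1}\|\le(CN)^{2N}\le\exp(N^{3/2})$ for $1\le l\le N$, and Lemma \ref{lem-moment} applies.

Suppose now that $\|m\|_{L^1}<1/N$. Then $\|m\|_{L^2}\lesssim N^{-1/2}$, and therefore $\|b\|\lesssim N^{-1/2}$ for $|k|\le r_0/2$. By (\ref{krylov}) the same bound holds for $\tilde b$, and hence for its Taylor coefficients in $k$ of orders $0$ and $2$. These coefficients are polynomials in $\theta$ of degree at most two, so their values at $\theta=e_1$ are $O(N^{-1/2})$. But
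$$\tilde b(e_1)=\int\tilde m\,dx+k^2\langle\Psi_0\tilde m,\tilde m\rangle+O(|k|^3).$$
Let $m'$ be $\tilde m$ minus its mean over $B$, extended by zero outside $B$. It follows that $\|\tilde m-m'\|_{L^2}\lesssim N^{-1/2}$ and $|\langle\Psi_0m',m'\rangle|\lesssim N^{-1/2}$. Since $m'$ has mean zero,
$$\langle\Psi_0m',m'\rangle=(2\pi)^{-d}\int|\xi|^{-2}|\widehat{m'}(\xi)|^2d\xi\ge\|m'\|^2_{H^{-1}}.$$
In both cases, then, $\|f\|_{H^{-1}}\lesssim N^{-1/4}$. This is (\ref{main}) with $\alpha=1/(320d+800)$.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{thm2}}\label{sec-plane}

Here $d=2$, $z=x_1+ix_2$ and $r=l_0+1$. Constants may depend on $A$ and $l_0$. Proposition \ref{prop-poly} is available for $l=0$ and for $l_0\le l\le N$.

\medskip
Step 1. We show that the moment matrix
$$\mathcal B=\Bigl(\int fz^a\bar z^j\,dx\Bigr)_{0\le a,j\le N/2}$$
is close to a matrix of rank less than $r$. For $l\ge1$ we have $Z_l=z^l+\bar z^l$. Hence $p_l=P_l+\bar P_l$, where $P_l$ is a monic polynomial in $z$ of degree $l$, and the moduli of its coefficients sum to at most $\Lambda^3$. Write
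$$P_l\bar z^j=p_l\,\bar z^j-p_0\,\overline{P_lz^j},\qquad p_0=1.$$
Both terms are covered by (\ref{orth}). So $|\int fP_l\bar z^j\,dx|\le\Lambda^4\epsilon$ for $l_0\le l\le N/2$ and $j\le N/2$. In other words, up to this error, each row of $\mathcal B$ of index at least $l_0$ is a combination of the earlier rows, with coefficients of total size at most $\Lambda^3$. By induction on the row, $\mathcal B$ is entrywise within $\Lambda^{4N}\epsilon$ of a matrix of rank at most $l_0$. Its entries are bounded, so all its $r\times r$ minors have modulus at most $e^{-N^2}$.

\medskip
Step 2. We pass to symmetric functions of $r$ points, as in \cite{L08}. Let $d\lambda=\prod_{i=1}^rf(z_i)\,dx(z_i)$ on $B^r$. The integral of $\det(z_i^{a_j})\overline{\det(z_i^{a'_j})}$ against $\lambda$ is $r!$ times a minor of $\mathcal B$. Let $\mathcal V=\prod_{i<j}(z_j-z_i)$, and let $\mathbf e:\C^r\to\C^r$ be the vector of elementary symmetric polynomials. For $|\beta|\le N/4$ the polynomial $\mathcal V\mathbf e^\beta$ is antisymmetric, and its degree in each variable is at most $N/2$. It is thus a combination of the determinants above, with coefficients of total size at most $C^N$. Consequently
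\begin{equation}\label{sym}
\Bigl|\int\mathbf e^\beta\bar{\mathbf e}^{\beta'}|\mathcal V|^2d\lambda\Bigr|\le C^Ne^{-N^2},\qquad|\beta|,|\beta'|\le N/4.
\end{equation}

On bounded sets, the unordered roots of a monic polynomial of degree $r$ are H\"older functions of its coefficients, with exponent $1/r$. So a symmetric Lipschitz function $\Theta$ on $\bar B^r$ has the form $\Theta^*\circ\mathbf e$, where $\Theta^*$ extends to a cube with $C^{0,1/r}$ norm at most $C\|\Theta\|_{C^{0,1}}$. By Jackson's theorem, $\Theta^*$ is within $CN^{-1/r}\|\Theta\|_{C^{0,1}}$ of a polynomial of degree at most $N/4$. The coefficients of this polynomial have total size at most $C^N\|\Theta\|_{C^{0,1}}$. With (\ref{sym}) we obtain
\begin{equation}\label{lip}
\Bigl|\int\Theta\,|\mathcal V|^2d\lambda\Bigr|\lesssim N^{-1/r}\|\Theta\|_{C^{0,1}}.
\end{equation}

Step 3. For $0<t<1$ and $\xi\in\R^2$, take $\Theta=(|\mathcal V|^2+t)^{-1}\prod_je^{-iz_j\cdot\xi}$, where $z_j$ is regarded as a point of $\R^2$. Then $\|\Theta\|_{C^{0,1}}\lesssim(1+|\xi|)t^{-2}$. We have $t/(|\mathcal V|^2+t)\le t^{1/r^2}|\mathcal V|^{-2/r^2}$, and $|\mathcal V|^{-2/r^2}$ is integrable on $B^r$ by H\"older's inequality. Hence (\ref{lip}) gives
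$$|\hat f(\xi)|^r\lesssim(1+|\xi|)\,t^{-2}N^{-1/r}+t^{1/r^2}.$$
Choose $t=N^{-1/(4r)}$ and put $\tau=1/(4r^4)$. Then $|\hat f(\xi)|\lesssim N^{-\tau}$ for $|\xi|\le N^\tau$. Since $\|f\|_{L^2}\lesssim1$, we conclude that $\|f\|_{H^{-1}}\lesssim N^{-\tau/2}$. This completes the proof of Theorem \ref{thm2}.\qed

\subsection{Discussion of Gram-regularity}

\begin{proof}[Proof of Proposition \ref{prop-gen}]
1. By Lemma \ref{lem-remez}, the matrix $P=\cG_l(\psi)$ is positive definite and $\|P^{-1}\|\le C_\psi^l$. Let $\mathcal Z_l$ be the spectrum of $-P^{-1/2}\cG_l(m)P^{-1/2}$. It has $O(l^{d-1})$ points, and
$$\|\cG_l(m+t\psi)^{-1}\|\le C_\psi^l/\operatorname{dist}(t,\mathcal Z_l).$$
If $m+t\psi$ is not Gram-regular, then either $t$ lies in the countable set $\bigcup_l\mathcal Z_l$, or $\operatorname{dist}(t,\mathcal Z_l)<e^{-l}$ for infinitely many $l$. The second set has Hausdorff dimension zero, since $\sum_ll^{d-1}e^{-sl}<\infty$ for every $s>0$.

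2. Let $\mathcal X$ be the closure of the real harmonic polynomials in $L^2(m_+dx)$. The mean value property near $\partial U$ and the maximum principle bound $\sup_U|p|$ by a constant times $\|p\|_{\mathcal X}$. A bounded family of harmonic functions on $U$ is precompact in the uniform norm on the support of $m_-$. So the form $\int m_-pp'\,dx$ is represented by a compact self-adjoint operator $\mathcal C$ on $\mathcal X$. Exclude the reciprocals of its positive eigenvalues, which have no finite accumulation point. For any other $t>0$, the operator $1-t\mathcal C$ is invertible.

Let $\mathcal P_l$ be the orthogonal projection of $\mathcal X$ onto the harmonic polynomials of degree less than $l$. Then $\mathcal P_l\mathcal C\mathcal P_l\to\mathcal C$ in norm. Hence the compressions of $1-t\mathcal C$ to the ranges of $\mathcal P_l$ have uniformly bounded inverses for large $l$. This means that $\|\cG_l(m_+-tm_-)^{-1}\|$ is at most a constant times $\|\cG_l(m_+)^{-1}\|$. Lemma \ref{lem-remez} finishes the proof.
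\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec-opt}

Step 1. We show that the records lie in a fixed Gevrey class. Let $c\in\fA(2)$. For $\omega\in\R^d$ with $|\omega|\le3/2$, let $v(t,x,\omega)$ solve (\ref{scat}) with $x_1$ replaced by $x\cdot\omega$. The source is supported in $1/2\le t\le9/2$. Differentiating the equation and applying the energy inequality, we get
$$\|\partial_t^j\partial_\omega^\beta v(t,\cdot,\omega)\|_{L^2}\le(1+t)\,C^{j+|\beta|+1}j!^2|\beta|!^2,\qquad t\ge0 .$$
Let $\hat v(\zeta,x,\omega)$ be the Laplace transform in $t$, with $\Re\zeta=1$. Optimizing in $j$ gives
$$\|\partial_\omega^\beta\hat v(\zeta,\cdot,\omega)\|_{L^2}\le C^{|\beta|+1}|\beta|!^2\exp(-\vartheta|\zeta|^{1/2}).$$
For $|x|>1$, the function $e^{i\zeta y}\hat v$ is harmonic in $(x,y)\in\R^{d+1}$. Interior estimates on balls of radius $1/(4|\zeta|)$ yield, for $3/2\le|x|\le5/2$,
$$|\partial_x^{\beta'}\partial_\omega^\beta\hat v|\le|\beta'|!\,(C|\zeta|)^{|\beta'|+d}\,\|\partial_\omega^\beta\hat v\|_{L^2}.$$
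We invert the Laplace transform. For these $x$ and $\omega$, all real $t$, and every multi-index $\beta$, we find
\begin{equation}\label{gevrey}
|\partial^\beta_{t,x,\omega}v|\le e^t\,C^{|\beta|+1}|\beta|!^3 .
\end{equation}

Step 2. We count the records. Cover $[0,L]\times\Gamma\times S$ by the cubes of a grid in $\R^{2d+1}$ of side $\vartheta L^{-2}$ that meet it. If $\vartheta$ is small, (\ref{gevrey}) shows that on each cube $v$ is within $Ce^{-2L}$ of its Taylor polynomial of degree $\lceil3L\rceil$ at the center. For large $L$ there are at most $L^p$ Taylor coefficients in all, with $p=p(d)$, and each has modulus at most $e^{L^2}$. Round their real and imaginary parts to multiples of $e^{-3L}$. This divides $\fA(2)$ into at most $\exp(L^{p+3})$ classes. Any two fields in the same class satisfy the first inequality of the theorem.

\medskip
Step 3. Let $n=\lceil2L^{p+3}\rceil$, and choose $n$ disjoint cubes in $B$ of side $\ell=\vartheta n^{-1/d}$. For each subfamily, let $m=2$ on its cubes and $m=1$ on the rest of $B$. This defines $2^n$ fields in $\fA(2)$, and two of them lie in the same class. The difference of their contrasts is identically $1$ or identically $-1$ on some cube. Testing against a bump function in that cube gives $\|m-\tilde m\|_{H^{-1}}\gtrsim\ell^{1+d/2}$. This is at least $L^{-\alpha'}$ for a suitable $\alpha'=\alpha'(d)$ and all large $L$.\qed

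\section{Appendix}

\subsection{Products with zonal harmonics}

\begin{lem}\label{lem-span}
Every monomial of degree $n$ can be written as $\sum_{0\le l\le n/2}Z_lh_l$, with $h_l\in\cH_{n-l}$ and $\|h_l\|_1\le\exp(C(n+1)^{d+1})$.
\end{lem}

\begin{proof}
Give the real homogeneous polynomials of each degree the Fischer inner product $\langle P,Q\rangle=P(\partial)Q$. Multiplication by $Z_l$ is adjoint to $Z_l(\partial)$. Multiplication by $|x|^2$ is adjoint to $\Delta$, so the orthogonal complement of the harmonic polynomials consists of the multiples of $|x|^2$.

Suppose that a homogeneous polynomial $Q\ne0$ of degree $n$ is orthogonal to $Z_l\cH_{n-l}$ for all $l\le n/2$. Write $Q=|x|^{2l}Q'$, where $|x|^2$ does not divide $Q'$. Then $l\le n/2$, so $|x|^2$ divides $Z_l(\partial)Q$. In the Leibniz expansion of $Z_l(\partial)Q$, a term is a multiple of $|x|^2$ unless each of the $l$ derivatives falls on a different factor $|x|^2$. Therefore
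$$Z_l(\partial)Q\equiv2^l\,l!\,Z_lQ'\pmod{|x|^2}.$$
The polynomial $|x|^2$ is prime in $\R[x]$ for $d\ge2$. It divides neither $Q'$ nor the nonzero harmonic polynomial $Z_l$. This contradiction shows that the representation exists.

It remains to bound it. The conditions $\sum_lZ_lh_l=x^\beta$ and $\Delta h_l=0$ form a solvable linear system for the $O((n+1)^d)$ coefficients of the $h_l$. By (\ref{poisson}), its entries are integers of modulus at most $C^{n+1}$. Select a nonsingular square subsystem of maximal size, and set the other unknowns equal to zero. Its determinant is a nonzero integer. Cramer's rule and Hadamard's inequality then bound the resulting solution by $\exp(C(n+1)^{d+1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR01}
S.\,Axler, P.\,Bourdon and W.\,Ramey.
Harmonic Function Theory, second edition, Springer, New York, 2001.

\bibitem{BZ14}
G.\,Bao and H.\,Zhang.
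Sensitivity analysis of an inverse problem for the wave equation with caustics,
J. Amer. Math. Soc., 27(2014), 953--981.

\bibitem{B87}
M.\,Belishev.
An approach to multidimensional inverse problems for the wave equation,
Dokl. Akad. Nauk SSSR, 297(1987), 524--527.

\bibitem{BKL22}
R.\,Bosi, Y.\,Kurylev and M.\,Lassas.
Reconstruction and stability in Gelfand's inverse interior spectral problem,
Anal. PDE, 15(2022), 273--326.

\bibitem{BG73}
Yu.\,A.\,Brudnyi and M.\,I.\,Ganzburg.
On an extremal problem for polynomials in $n$ variables,
Math. USSR Izv., 7(1973), 345--356.

\bibitem{BK81}
A.\,L.\,Bukhgeim and M.\,V.\,Klibanov.
Global uniqueness of a class of multidimensional inverse problems,
Soviet Math. Dokl., 24(1981), 244--247.

\bibitem{C80}
A.\,P.\,Calder\'on.
On an inverse boundary value problem,
Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

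\bibitem{CH16}
T.\,J.\,Christiansen and P.\,D.\,Hislop.
Some remarks on resonances in even-dimensional Euclidean scattering,
Trans. Amer. Math. Soc., 368(2016), 1361--1385.

\bibitem{HLO12}
T.\,Helin, M.\,Lassas and L.\,Oksanen.
An inverse problem for the wave equation with one measurement and the pseudorandom source,
Anal. PDE, 5(2012), 887--912.

\bibitem{Surf26}
Local and global lens rigidity and tensor tomography on Riemannian surfaces,
preprint, arXiv:2612.40316.

\bibitem{L08}
D.\,H.\,Luecking.
Finite rank Toeplitz operators on the Bergman space,
Proc. Amer. Math. Soc., 136(2008), 1717--1723.

\bibitem{MPS23}
S.\,Ma, L.\,Potenciano-Machado and M.\,Salo.
Fixed angle inverse scattering for sound speeds close to constant,
SIAM J. Math. Anal., 55(2023).

\bibitem{M01}
N.\,Mandache.
Exponential instability in an inverse problem for the Schr\"odinger equation,
Inverse Problems, 17(2001), 1435--1444.

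\bibitem{MSU15}
F.\,Monard, P.\,Stefanov and G.\,Uhlmann.
The geodesic ray transform on Riemannian surfaces with conjugate points,
Comm. Math. Phys., 337(2015), 1491--1513.

\bibitem{ORS24}
L.\,Oksanen, Rakesh and M.\,Salo.
Fixed angle inverse scattering with non-constant velocity, preprint.

\bibitem{PF94}
C.\,Prada and M.\,Fink.
Eigenmodes of the time reversal operator: a solution to selective focusing in multiple-target media,
Wave Motion, 20(1994), 151--163.

\bibitem{RS20}
Rakesh and M.\,Salo.
The fixed angle scattering problem and wave equation inverse problems with two measurements,
Inverse Problems, 36(2020), 035005.

\bibitem{R92}
A.\,G.\,Ramm.
Multidimensional Inverse Scattering Problems, Longman, Harlow, 1992.

\bibitem{S92}
P.\,Stefanov.
Generic uniqueness for two inverse problems in potential scattering,
Comm. PDE, 17(1992), 55--68.

\bibitem{SU05}
P.\,Stefanov and G.\,Uhlmann.
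Stable determination of generic simple metrics from the hyperbolic Dirichlet-to-Neumann map,
IMRN, 17(2005), 1047--1061.

\bibitem{SUV16}
P.\,Stefanov, G.\,Uhlmann and A.\,Vasy.
On the stable recovery of a metric from the hyperbolic DN map with incomplete data,
Inverse Problems and Imaging, 10(2016), 1141--1147.

\bibitem{V89}
B.\,R.\,Vainberg.
Asymptotic Methods in Equations of Mathematical Physics, Gordon and Breach, New York, 1989.

\bibitem{Ve99}
S.\,Vessella.
A continuous dependence result in the analytic continuation problem,
Forum Math., 11(1999), 695--703.

\end{thebibliography}
\end{document}
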